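\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\lin}{span}

\begin{document}
\title{Simplices and cubes in polytopes with few edge directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured that every convex polytope of large enough dimension has
either an $\ell$-simplex or a $k$-cube as a face. We prove this for all
$d$-polytopes whose edges have at most $2^{c\sqrt{d/(\ell k)}}$ directions,
where $c>0$ is an absolute constant. The polytopes need not be simple, and the
cubes we find are parallelotopes.
\end{abstract}

\maketitle
\renewcommand\thesubsection{\arabic{subsection}}

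\subsection{Introduction}
Let $P$ be a convex polytope of dimension $d\ge 2$, and fix integers
$\ell,k\ge 2$. The {\em cube--simplex conjecture} of Kalai \cite{K} says that
if $d$ is large enough in terms of $\ell$ and $k$, then some face of $P$ is
either an $\ell$-dimensional simplex or is combinatorially equivalent to the
cube $[0,1]^k$. We will prove it under a restriction on the directions of the
edges of $P$.

A {\em $k$-parallelotope} is a polytope affinely isomorphic to $[0,1]^k$. Say
that a linear functional {\em varies} on a face of $P$ if it is not constant
there. Our first theorem applies when there are many functionals, few of which
vary on any one edge.

\begin{thm}\label{sparse}
Let $\lambda_1,\dots,\lambda_n$ be linear functionals which all vary on $P$,
and let $s$ be a positive integer such that at most $s$ of them vary on each
edge of $P$. If
\[ n\ge 32\,\ell k s^2,\]
then $P$ has a face which is an $\ell$-simplex or a $k$-parallelotope.
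\end{thm}

The basic example is a polytope in a coordinate space whose edge vectors have
at most $s$ nonzero entries. At least $d$ coordinates vary on $P$, so the
theorem applies once $d\ge 32\,\ell ks^2$.

To put this in context, we recall what is known. For general polytopes, Kalai
\cite{K} settled the case $\ell=k=2$: a polytope of dimension at least five has
a triangular or quadrilateral $2$-face. He also proved the case $\ell=2$ for
simple polytopes. De Loera, Fang, Guo, Lu and Zheng \cite{DFGLZ} recently
proved the whole conjecture for simple polytopes, showing that dimension
$\frac12k^2\ell\,2^k$ suffices when $\ell,k\ge3$. For zonotopes the conjecture
follows from Hansen's extension \cite{H} of the Sylvester--Gallai theorem.

Our main result makes no assumption on the local structure of $P$, and involves
no choice of coordinates. An {\em edge direction} of $P$ is a line through the
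origin which is parallel to an edge of $P$.

\begin{thm}\label{main}
Suppose that $P$ has $N$ edge directions. If
\[ d\ge 512\,\ell k\,(\log_2N)^2,\]
then $P$ has a face which is an $\ell$-simplex or a $k$-parallelotope.
\end{thm}

In particular, the cube--simplex conjecture holds for all $\ell$ and $k$ in any
family of $d$-polytopes with $2^{o(\sqrt d)}$ edge directions.

\begin{rmks}
(1) We do not prove the conjecture for arbitrary polytopes. Since a simple
polytope can have any number of edge directions, Theorem \ref{main} and the
theorem of \cite{DFGLZ} cover different classes, and neither implies the other.

(2) Theorem \ref{sparse} applies with $s=2$ to all polybasic polytopes
\cite{FMTK}. These include matroid polytopes and generalized permutohedra
\cite{P}, which are usually far from simple. For these classes dimension
$128\,\ell k$ is enough. This is sharp up to the constant: the product of $k-1$
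standard simplices of dimension $\ell-1$ is a matroid polytope of dimension
$(\ell-1)(k-1)$ with neither an $\ell$-simplex nor a combinatorial $k$-cube as
a face.

(3) Families with polynomially many edge directions are familiar in
combinatorial optimization \cite{OR}. For them Theorem \ref{main} gives a
simplex or parallelotope face whose dimension has order at least
$\sqrt d/\log d$. The example in (2) shows that $\sqrt d$ cannot be exceeded.
Note also that every edge of a Minkowski sum is parallel to an edge of a
summand. So the conjecture holds for sums of $2^{o(\sqrt d)}$ arbitrary
polytopes with $2^{o(\sqrt d)}$ vertices each.

(4) Because it produces parallelotopes, Theorem \ref{main} must depend on $N$.
The image of $[0,1]^q$ under $t\mapsto t/(1+\sum t_i)$ is a combinatorial cube,
none of whose $2$-faces is a parallelogram. The product of $k-1$ copies of it
has dimension $(k-1)q$ and at most $(k-1)q\,2^{q-1}$ edge directions, and no
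face is a triangle or a $k$-parallelotope. Thus $(\log_2N)^2$ cannot be
replaced by a function which is $o(\log N)$.

(5) Theorem \ref{main} is deduced from Theorem \ref{sparse} by choosing
functionals one at a time, while doubling the weights of the edge directions on
which they vary. This kind of reweighting comes from the construction of
spanning trees with low crossing number \cite{CW}. When no suitable functional
is available, we pass to a facet instead.
\end{rmks}

The tool which lets us handle non-simple polytopes is Lemma \ref{cone} below.
It has the following consequence.

\begin{prop}\label{few}
A $d$-polytope with $d+q$ facets has a simplex face of dimension at least
$d/q$.
\end{prop}

Indeed, each vertex lies outside at most $q$ facets, so the lemma, applied to
the cone over the polytope, gives a simplex face with at least $(d+q)/q$
vertices. Products of $q$ simplices of equal dimension show that the bound is
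sharp. It includes the fact that a $d$-polytope without triangular faces has at
least $2d$ facets \cite{BB}. Lower bounds for simplex faces were obtained
earlier by Marcus \cite{M}, using Gale diagrams.

\subsection{Reduction to sparse polytopes}\label{reduction}
Let $R$ be a polytope. The {\em slack} of a facet $G$ of $R$ is the nonzero
affine function on the affine hull of $R$ which vanishes on $G$ and is
nonnegative on $R$. It is unique up to a positive factor. For a real number
$\sigma$, call $R$ {\em $\sigma$-sparse} if at most $\sigma$ facets have their
slack strictly decrease when any edge of $R$ is traversed in either direction.
Reversing the edge shows that at most $\sigma$ slacks strictly increase.

The functionals in Theorem \ref{sparse} need not have anything to do with the
facets of $P$. We first find a face whose facets are all cut out by them.

\begin{lemma}\label{to facets}
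Under the hypotheses of Theorem \ref{sparse}, there is a number $\sigma\ge1$
and a $\sigma$-sparse face $R$ of $P$ with $\dim R\ge 16\,\ell k\sigma^2$.
\end{lemma}

\begin{proof}
For a nonempty face $F$, let $n(F)$ be the number of indices $i$ for which
$\lambda_i$ varies on $F$. The linear space parallel to $F$ is spanned by
$\dim F$ edge vectors, so $n(F)\le s\dim F$. For $\theta=0,1,\dots,s$, put
\[ M_\theta=\max_F\,\bigl(n(F)-\theta\dim F\bigr). \]
Then $M_0=n$ and $M_s=0$.

For $1\le\theta\le s$, let $R_\theta$ be a face of smallest dimension attaining
the maximum $M_{\theta-1}$. We have
$M_\theta\ge M_{\theta-1}-\dim R_\theta$, and so
$\sum_\theta\dim R_\theta\ge n$. Since $\sum\theta^{-2}<2$, there is a $\theta$
with $\dim R_\theta\ge n/(2\theta^2)$. Take $R=R_\theta$ and $\sigma=s/\theta$.
Then $\sigma\ge 1$ and $\dim R\ge16\,\ell k\sigma^2$.

For a facet $G$ of $R$, let $\Lambda_G$ be the set of $i$ such that $\lambda_i$
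varies on $R$ but not on $G$. By the minimality of $R$, the face $G$ does not
attain $M_{\theta-1}$. This means that
\[ |\Lambda_G|=n(R)-n(G)\ge\theta. \]
If $i\in\Lambda_G$, then the slack of $G$ is a positive multiple of either
$\lambda_i-\min_R\lambda_i$ or $\max_R\lambda_i-\lambda_i$.

Now traverse an edge of $R$, and consider the facets $G$ whose slack decreases.
For such a $G$, every $\lambda_i$ with $i\in\Lambda_G$ varies on the edge. The
two functions just displayed cannot both decrease, so the sets $\Lambda_G$ for
these facets are pairwise disjoint. Hence there are at most $s/\theta=\sigma$
of them.
\end{proof}

\subsection{Finding a simple vertex}\label{simple}
The next step relies on a general fact about cones. Recall that a pointed
polyhedral cone is {\em simplicial} if its extreme rays are linearly
independent.

\begin{lemma}\label{cone}
Let $C$ be a pointed polyhedral cone with $p$ facets. For a face $F$ of $C$,
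let $\nu(F)$ be the number of facets which do not contain $F$. Then $C$ has a
simplicial face whose extreme rays $\rho_1,\dots,\rho_m$ satisfy
\[ \nu(\rho_1)+\dots+\nu(\rho_m)\ge p. \]
\end{lemma}

We postpone the proof to \S\ref{cone proof}.

Let $R$ and $\sigma$ be as in Lemma \ref{to facets}, and apply Lemma \ref{cone}
to the tangent cone of $R$ at any vertex $v$. This cone has at least $\dim R$
facets. If a facet contains $v$ but not a given edge at $v$, then its slack
increases along that edge, so $\nu(\rho)\le\sigma$ for every extreme ray
$\rho$. We obtain a face $E$ of $R$ which has $v$ as a simple vertex, and whose
dimension $m$ satisfies
\begin{equation}\label{m large}
m\ge(\dim R)/\sigma\ge16\,\ell k\sigma.
\end{equation}

Identify the affine hull of $E$ with $\R^m$ so that $v=0$ and the neighbors of
$v$ in $E$ are the standard basis vectors $e_1,\dots,e_m$. Let $\cF$ be the set
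of restrictions to $\R^m$ of the slacks of those facets of $R$ which do not
contain $v$, scaled so that each $f\in\cF$ has the form
\[ f(t)=1-\sum_{j=1}^m c_{fj}t_j. \]
The facets through $v$ cut out the tangent cone of $E$, which is the
nonnegative orthant. Therefore
\begin{equation}\label{normal form}
E=\{t\in\R^m\mid t_j\ge0\text{ for all }j,\ \ f(t)\ge0\text{ for all }f\in\cF\}.
\end{equation}

Say that $f$ {\em involves} $j$ if $c_{fj}\ne0$. Since $R$ is $\sigma$-sparse,
each $j$ is involved in at most $2\sigma$ elements of $\cF$. Since the edge of
$E$ along the $j$th axis ends at $e_j$, we have $c_{fj}\le1$ for all $f$, with
equality for at least one $f$. Call $f$ a {\em stop} of $j$ if $c_{fj}=1$.

For $J\subset\{1,\dots,m\}$, write $\R^J$ for the span of the $e_j$ with
$j\in J$. Then $E_J=E\cap\R^J$ is a face of $E$. Simplices will be recognized
by the following standard observation.

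\begin{lemma}\label{simplex}
Let $I$ and $J$ be disjoint, let $w\in E_J$, and let $f\in\cF$ satisfy
$f(w)>0$. Suppose that for each $j\in I$ there is a $\tau_j>0$ such that
$w+\tau_je_j$ lies in $E$ and $f$ vanishes there. Then $E\cap(w+\R^I)$ is a
simplex of dimension $|I|$.
\end{lemma}

\begin{proof}
We have $f(w+\sum_{j\in I}t_je_j)=f(w)(1-\sum_{j\in I} t_j/\tau_j)$. By
(\ref{normal form}), the set $E\cap(w+\R^I)$ is therefore contained in the
simplex with vertices $w$ and $w+\tau_je_j$, $j\in I$. It is convex and
contains these vertices, so it is the whole simplex.
\end{proof}

\subsection{Proof of Theorem \ref{sparse}}
We keep the notation of \S\ref{simple}. Assume that no face of $E$ is an
$\ell$-simplex. We will find a set $J$ of size $k$ with $E_J=[0,1]^J$.

Lemma \ref{simplex}, with $w=0$ and $\tau_j=1$, shows that each $f\in\cF$ is a
stop of at most $\ell-1$ indices. Put $L=2\sigma(\ell-1)$. For $i\ne j$, write
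$i\to j$ if some stop of $i$ involves $j$. For fixed $j$ there are at most $L$
indices $i$ with $i\to j$, so there are at most $mL$ arrows in all. Call $i$
{\em light} if there are at most $2L$ indices $j$ with $i\to j$. At least $m/2$
indices are light, and $m/2\ge8\,\ell k\sigma$ by (\ref{m large}).

Call a set $J$ of light indices {\em good} if
\begin{enumerate}
\item[(a)] there are no arrows between elements of $J$, and
\item[(b)] every $f\in\cF$ which is not a stop of an element of $J$ is strictly
positive on the cube $[0,1]^J\subset\R^J$.
\end{enumerate}
By (a), each stop of $i\in J$ restricts to $1-t_i$ on $\R^J$. Together with (b)
and (\ref{normal form}), this shows that $E_J=[0,1]^J$ when $J$ is good. The
empty set is good, so it is enough to show that a good set $J$ with $|J|<k$ can
be enlarged.

A {\em candidate} is a light index $j\notin J$ with no arrow to or from an
element of $J$. At most $|J|(1+3L)$ light indices are not candidates. Let
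$\cF_J$ be the set of $f\in\cF$ which involve some element of $J$ but are not a
stop of any element of $J$; thus $|\cF_J|\le2\sigma|J|$. For $f\in\cF_J$,
choose a vertex $w_f$ of $[0,1]^J$ at which $f$ is smallest, and let
$\mu_f=f(w_f)$. By (b), $\mu_f>0$. Say that a candidate $j$ {\em fails} if
$c_{fj}\ge\mu_f$ for some $f\in\cF_J$.

If a candidate $j$ does not fail, then $J\cup\{j\}$ is good. Condition (a) is
clear. For (b), let $f$ be a stop of no element of $J\cup\{j\}$. If
$f\in\cF_J$, its minimum on the larger cube is $\mu_f-\max(c_{fj},0)>0$.
Otherwise $f$ involves no element of $J$, so it restricts to $1-c_{fj}t_j$ with
$c_{fj}<1$.

It remains to bound the number of candidates which fail. Assign to each such
$j$ an element $f\in\cF_J$ for which $c_{fj}/\mu_f$ is largest, and put
$\tau_j=\mu_f/c_{fj}$. Then $0<\tau_j\le1$, and $f$ vanishes at the point
$u_j=w_f+\tau_je_j$. We claim that $u_j\in E$. Its coordinates are nonnegative,
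so we must check that $g(u_j)\ge0$ for each $g\in\cF$. There are three cases.
\begin{itemize}
\item If $g\in\cF_J$, then $g(u_j)\ge\mu_g-\tau_jc_{gj}\ge0$, by the choice of
$f$.
\item If $g$ is a stop of an element of $J$, then $g$ does not involve $j$, so
$g(u_j)=g(w_f)\ge0$.
\item If $g$ involves no element of $J$, then $g(u_j)=1-\tau_jc_{gj}\ge0$.
\end{itemize}

Suppose that the same $f$ is assigned to every element of a set $I$ of $\ell$
candidates. By Lemma \ref{simplex}, $E\cap(w_f+\R^I)$ is an $\ell$-simplex.
For $i\in J$, a stop of $i$ involves no other element of $J\cup I$, so the
inequalities $0\le t_i\le1$ hold on $E_{J\cup I}$. Our simplex is obtained from
$E_{J\cup I}$ by setting each of these coordinates equal to $0$ or $1$. It is
therefore a face of $E$, contrary to our assumption.

Thus at most $(\ell-1)|\cF_J|\le L|J|$ candidates fail. The number of light
indices which either are not candidates or fail is at most
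\[ |J|(1+4L)\le8\,\ell\sigma|J|<8\,\ell k\sigma, \]
where we used $\sigma\ge1$. So some candidate does not fail, and $J$ can be
enlarged. This proves Theorem \ref{sparse}.

\subsection{Proof of Theorem \ref{main}}
The edge directions span the linear space parallel to $P$, so $N\ge d\ge2$.
The functionals needed for Theorem \ref{sparse} are supplied by the following
lemma.

\begin{lemma}\label{weights}
Let $n$ be an integer with $\ln N<n\le d/4$. There is a face $Q$ of $P$ of
dimension greater than $2n$, and there are linear functionals
$\lambda_1,\dots,\lambda_n$ which all vary on $Q$, such that at most
$2\log_2N$ of them vary on each edge of $Q$.
\end{lemma}

\begin{proof}
Put $\epsilon=(\ln N)/n$, so that $0<\epsilon<1$. We maintain a face $Q$ and a
list of functionals which vary on $Q$. Give each edge direction of $Q$ the
weight $2^a$, where $a$ is the number of functionals in the list which do not
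vanish on it, and let $W$ be the sum of these weights. At the start $Q=P$, the
list is empty, and $W=N$.

Suppose that the list has fewer than $n$ members and that $\dim Q>2n$. Then $Q$
has more than $2n$ facets. A functional which varies on $Q$ is constant on at
most two of them, so there is a facet $G$ on which every member of the list
varies. Choose a linear functional $\lambda$ which varies on $Q$ but not on
$G$. Let $W'$ be the total weight of the edge directions of $Q$ on which
$\lambda$ does not vanish.
\begin{itemize}
\item If $W'\le\epsilon W$, append $\lambda$ to the list. The total weight
becomes $W+W'\le(1+\epsilon)W$.
\item If $W'>\epsilon W$, replace $Q$ by $G$. Every edge direction of $G$ is an
edge direction of $Q$ on which $\lambda$ vanishes, so the total weight becomes
less than $(1-\epsilon)W$.
\end{itemize}
In both cases all members of the new list vary on the new face.

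After this step $Q$ still has an edge, so $W\ge1$. If $r$ steps of the second
kind have been made so far, then
\[ 1\le W\le N(1+\epsilon)^n(1-\epsilon)^r<e^{\epsilon(2n-r)}. \]
Hence $r<2n$ and $\dim Q=d-r>2n$. So the process can always be continued, and
after fewer than $3n$ steps the list has $n$ members. At that point
$W\le N(1+\epsilon)^n\le N^2$. If $a$ members of the list vary on an edge of
$Q$, then $2^a\le W$, which gives $a\le2\log_2N$.
\end{proof}

Now let $s=\lfloor2\log_2N\rfloor$ and $n=32\,\ell ks^2$. We have
$n>s\ge\ln N$, and the hypothesis of Theorem \ref{main} gives $d\ge4n$. The
face $Q$ and the functionals from Lemma \ref{weights} satisfy the hypotheses of
Theorem \ref{sparse}. Faces of $Q$ are faces of $P$, so this proves
Theorem \ref{main}.

\subsection{Proof of Lemma \ref{cone}}\label{cone proof}
For faces $F\subset E$ of $C$, let $E/F$ be the image of $E$ in
$\lin E/\lin F$. It is a pointed cone, and its faces correspond to the faces of
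$C$ lying between $F$ and $E$. In particular its extreme rays correspond to the
set $A(F,E)$ of faces $X$ with $F\subset X\subset E$ and $\dim X=\dim F+1$. Put
\[ \omega(F,E)=\nu(F)+\sum_{X\in A(F,E)}\bigl(\nu(X)-\nu(F)\bigr). \]

Choose a complete flag of faces
\[ \{0\}=F_0\subset F_1\subset\dots\subset F_D=C \]
from the bottom up, so that $F_h$ maximizes $\nu$ on $A(F_{h-1},C)$ for each
$h$. We will show by descending induction on $h$ that there is a face
$E_h\supset F_h$ such that $E_h/F_h$ is simplicial and $\omega(F_h,E_h)\ge p$.
Since $\nu(F_0)=0$, the case $h=0$ is the lemma. For $h=D$ we can take $E_D=C$,
because $\nu(C)=p$.

Suppose that $E_h$ has been found, where $h\ge1$. Write $F=F_h$, $G=F_{h-1}$
and $A=A(F,E_h)$. Let $\Delta$ be the set of facets of $C$ which contain $G$
but not $F$, and let $\delta=|\Delta|=\nu(F)-\nu(G)\ge1$.

For $X\in A$ the cone $X/G$ is two-dimensional. So there is exactly one face
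$X'\ne F$ lying strictly between $G$ and $X$. Define
\[ a_X=\nu(X)-\nu(F),\qquad b_X=|\{H\in\Delta\mid X'\subset H\}|. \]
There are $\delta+a_X$ facets which contain $G$ but not $X$. A facet containing
both $F$ and $X'$ contains $X$, so exactly $b_X$ of these $\delta+a_X$ facets
contain $X'$. Therefore
\[ \nu(X')-\nu(G)=\delta+a_X-b_X. \]
The choice of the flag gives $\nu(X')\le\nu(F)$, which says that $a_X\le b_X$.
Since also $b_X\le\delta$, we get
\begin{equation}\label{key}
b_X\bigl(\nu(X')-\nu(G)\bigr)-\delta a_X=(b_X-a_X)(\delta-b_X)\ge0.
\end{equation}

For $H\in\Delta$, let $A_H=\{X\in A\mid X'\subset H\}$. Each $X\in A$ belongs
to exactly $b_X$ of these $\delta$ sets. Summing (\ref{key}) over $A$, we find
an $H\in\Delta$ with
\begin{equation}\label{average}
\sum_{X\in A_H}\bigl(\nu(X')-\nu(G)\bigr)\ge\sum_{X\in A}a_X.
\end{equation}
As $E_h/F$ is simplicial, there is a face $E$ between $F$ and $E_h$ with
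$A(F,E)=A_H$, and $E/F$ is simplicial too. We claim that $E/G$ is simplicial,
and that
\begin{equation}\label{atoms}
A(G,E)=\{F\}\cup\{X'\mid X\in A_H\}.
\end{equation}

For $X\in A_H$, let $y_X$ be the coordinate function of the simplicial cone
$E/F$ which is positive on the ray $X/F$ and zero on the other extreme rays.
Let $z$ be a linear functional which is nonnegative on $C$ and cuts out the
facet $H$. The functions $z$ and $y_X$ are all defined on the space
$\lin E/\lin G$, which has dimension $|A_H|+1$, and they are nonnegative on
$E/G$. On the ray $F/G$, the function $z$ is positive and every $y_X$ vanishes.
On the ray $X'/G$, the function $y_X$ is positive and all the others vanish,
including $z$. So these functions are coordinates in which $E/G$ is contained
in the nonnegative orthant and contains all of its extreme rays. Thus $E/G$
equals the orthant, which proves the claim.

Finally, (\ref{average}) and (\ref{atoms}) give
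\[ \omega(G,E)=\nu(F)+\sum_{X\in A_H}\bigl(\nu(X')-\nu(G)\bigr)
\ge\nu(F)+\sum_{X\in A}a_X=\omega(F,E_h)\ge p. \]
We can therefore take $E_{h-1}=E$, and the induction is complete.

\begin{thebibliography}{DFGLZ}

\bibitem[BB]{BB} G.~Blind and R.~Blind,
{\em Convex polytopes without triangular faces},
Israel J. Math. {\bf 71} (1990), 129--134.

\bibitem[CW]{CW} B.~Chazelle and E.~Welzl,
{\em Quasi-optimal range searching in spaces of finite VC-dimension},
Discrete Comput. Geom. {\bf 4} (1989), 467--489.

\bibitem[DFGLZ]{DFGLZ} J.~A. De Loera, E.~X. Fang, S.~Guo, J.~Lu and H.~Zheng,
{\em On unavoidable faces of high-dimensional polytopes},
preprint (2026), arXiv:2609.00397.

\bibitem[FMTK]{FMTK} S.~Fujishige, K.~Makino, T.~Takabatake and K.~Kashiwabara,
{\em Polybasic polyhedra: structure of polyhedra with edge vectors of support
size at most 2}, Discrete Math. {\bf 280} (2004), 13--27.

\bibitem[H]{H} S.~Hansen,
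{\em A generalization of a theorem of Sylvester on the lines determined by a
finite point set}, Math. Scand. {\bf 16} (1965), 175--180.

\bibitem[K]{K} G.~Kalai,
{\em On low-dimensional faces that high-dimensional polytopes must have},
Combinatorica {\bf 10} (1990), 271--280.

\bibitem[M]{M} D.~A. Marcus,
{\em Simplicial faces and sections of a convex polytope},
Mathematika {\bf 29} (1982).

\bibitem[OR]{OR} S.~Onn and U.~G. Rothblum,
{\em Convex combinatorial optimization},
Discrete Comput. Geom. {\bf 32} (2004), 549--566.

\bibitem[P]{P} A.~Postnikov,
{\em Permutohedra, associahedra, and beyond},
Int. Math. Res. Not. (2009), no.~6, 1026--1106.

\end{thebibliography}

\end{document}
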